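# Correlation functions in the Non Perturbative Renormalization Group: limits of the field expansion and a convergent closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra, Méndez-Galain and Wschebor found numerically that keeping finitely many zero-field vertices in the flow of the critical two-point function in $d=3$ appears to converge rapidly. We study their equations analytically and prove that they have a fixed point with $0<\eta<1/2$. The rapid convergence does not persist: whichever root is chosen at order $n$, the truncated fixed point cannot approach the complete one faster than $1/n$. Even on the exact background, the truncation fails to converge to almost all eigenvalues of the large-momentum self-energy operator. We then construct another closure, using the same vertices, and prove that its error is at most $\exp(-n^\gamma)$ for some $\gamma>0$.

## I. Introduction

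The non perturbative renormalization group (NPRG) [1] describes a strongly correlated system by an infinite hierarchy of equations for its vertices. The simplest way to close the hierarchy is to discard all vertices beyond some order. The scheme of Ref. [2] instead keeps all of them, approximating their momentum dependence, and has been solved numerically in Ref. [3].

Guerra, Méndez-Galain and Wschebor [4] used this scheme to test the first procedure, which becomes an expansion in powers of a constant field. For the critical scalar model in $d=3$ they found a 60% error in $\eta$ at lowest order, followed by apparently rapid convergence.

What is known about high orders comes mostly from the local potential approximation (LPA), where $\eta=0$. For a sharp cutoff, Morris [5] argued from numerics and asymptotics that complex singularities eventually stop the convergence; see also [6]. For the regulator used in [4], the expansion was reported to converge [7], although complex singularities are present there too [8,9]. Bervillier, Boisseau and Giacomini [10] obtained very accurate results by conformally mapping a sector of the field plane. They assumed analyticity in that sector and observed convergence numerically. Truncation errors are still estimated by comparing successive orders [11]. We know of no proof, for a one-component field, that any of these procedures converges or fails to.

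In this work we prove four results for the coupled equations of [4], in $d=3$ and with $\eta$ determined self-consistently.

1. A nontrivial fixed point exists (Theorem 1). The corresponding result in the LPA is due to Felder [12].
2. The truncations of [4] cannot converge rapidly to it (Theorem 2). The mechanism is the one proposed by Morris.
3. The truncated spectrum of the large-momentum self-energy operator does not converge, even on the exact background (Theorem 3).
4. A different closure, based on the map of [10], converges faster than any power of the order and recovers that spectrum (Theorem 4).

Section II presents the equations and their fixed point. Section III analyzes the usual truncation and Section IV the new closure. No numerical input is used. Throughout, $C$ and $k$ denote positive constants that may change from line to line.

## II. General considerations

### A. The equations

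Let $\phi$ be the dimensionless field, $\rho=\phi^2/2$, $\mu(\rho)$ the effective mass and $\chi(\rho)$ the field renormalization function. Set

$$a=1-\frac\eta5,\qquad b=\frac{1+\eta}2,\qquad c=2-\eta,$$

so that $b+c=5a/2$ and $2b+c=3$. With the regulator $Z_\kappa(\kappa^2-q^2)\Theta(\kappa^2-q^2)$, the fixed point equations of [4] are

$$0=-c\mu+2b\rho\mu_\rho-a\left[\frac{\mu_\rho+2\rho\mu_{\rho\rho}}{(1+\mu)^2}-\frac{4\rho\mu_\rho^2}{(1+\mu)^3}\right],\tag{1}$$

$$0=\eta\chi+2b\rho\chi_\rho-\frac{2\rho\mu_\rho^2}{(1+\mu)^4}+a\left[\frac{8\rho\chi_\rho\mu_\rho}{(1+\mu)^3}-\frac{\chi_\rho+2\rho\chi_{\rho\rho}}{(1+\mu)^2}\right],\tag{2}$$

with $\chi(0)=1$. They fix the infrared law $\Gamma^{(2)}(p)\sim p^{2-\eta}$.

The flow of the self-energy $\Sigma_\kappa(p;\rho)$ has three parts: a source independent of $\Sigma$, terms multiplied by a threshold function that vanishes as $p/\kappa\to\infty$, and $\mathcal L\Sigma$, where

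$$\mathcal L=2b\rho\,\partial_\rho-\frac{a}{(1+\mu)^2}\left(\partial_\rho+2\rho\,\partial_\rho^2\right).\tag{3}$$

We call $\mathcal L$ the large-momentum operator. At fixed $\eta$, $\mathcal L-3$ is also the linearized flow of the potential.

In terms of $D=1/(1+\mu)$, eqs. (1) and (2) read

$$aD^2D_{\phi\phi}=b\phi D_\phi+cD(1-D),\qquad aD^2\chi_{\phi\phi}=(b\phi-4aDD_\phi)\chi_\phi+\eta\chi-D_\phi^2.\tag{4}$$

Each pair $\theta=(\sigma,\eta)$, with $\sigma=\mu(0)\ne-1$, determines one even solution near $\phi=0$.

We shall use $x=\int_0^\phi d\phi/D$, the variable that relates this regulator to Polchinski's equation [13]. A prime denotes $d/dx=D\,d/d\phi$. Define

$$P=(b+c)x-c\phi,\qquad q=-D'/D=-D_\phi,\qquad w=\exp\Big(-\frac1a\int_0^xP\Big).$$

Integrating the first of eqs. (4) once gives the polynomial system

$$\phi'=D,\qquad aD'=PD-b\phi.\tag{5}$$

It follows that

$$a(wD)'=-bw\phi,\qquad a(wD')'=cwD(1-D),\tag{6}$$

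$$D=\frac{b\phi}{P+aq},\qquad aq'=(P+aq)q-c(1-D).\tag{7}$$

The equation for $\chi$ and the operator (3) become

$$a\chi''=(P+4aq)\chi'+\eta\chi-q^2,\qquad \mathcal L=-a\partial_x^2+P\partial_x.\tag{8}$$

We call a real pair $\theta$, with $\sigma>-1$ and $0<\eta<1/2$, a **fixed point** if $D>0$ for all $x\ge0$, $D\to0$ at infinity, and $\chi$ grows at most polynomially.

### B. Large fields

**Lemma 1.** *Let $0\le\eta\le1/2$, $D>0$ and $D\to0$. Then $P/x\to b+c$, and $0<q\le c/P$ for large $x$. If $D$ is everywhere decreasing, $q\le c/P$ holds wherever $P>0$. For $\eta>0$, eq. (8) has exactly one even solution $\hat\chi$ of polynomial growth. It satisfies $0\le\hat\chi\le\sup q^2/\eta$ and $\hat\chi'=O(1/x)$.*

*Proof.* Since $P'=b+c-cD\to b+c$, the weight $w$ has Gaussian decay. By (5), $D'$ is polynomially bounded, so (6) gives

$$-awD'=c\int_x^\infty wD(1-D).$$

Thus $D'<0$ for large $x$. If $P$ is positive and increasing on $[x,\infty)$, then $\int_x^\infty w\le aw/P$, which yields $q\le c/P$. If $D$ decreases everywhere, $P$ is convex with $P(0)=0$, so this applies wherever $P>0$.

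Next write (8) as $a(D^4w\chi')'=D^4w(\eta\chi-q^2)$. The even homogeneous solution with $h(0)=1$ has $h'\ge k/(D^4w)$ for $x\geq1$. It outgrows every power, which proves uniqueness. By the maximum principle, the even solution vanishing at $x=X$ lies between $0$ and $\sup q^2/\eta$ on $[0,X]$. Letting $X\to\infty$ gives $\hat\chi$. Boundedness forces $D^4w\hat\chi'\to0$, and integration from infinity gives $|\hat\chi'|\le C/P$. ∎

The same argument gives $\hat\chi=0$ for the Gaussian solution $D\equiv1$.

### C. Existence

**Theorem 1.** *There is a fixed point with $-1<\sigma<0$ and $\mu$ increasing.*

*Proof.* Let $0\le\eta\le1/2$ and $D_0=D(0)>1$, so that $D''(0)<0$. Divide the pairs $(\eta,D_0)$ into three sets:

- $\mathcal A$: $D'$ returns to zero while $D$ is still positive;
- $\mathcal B$: $D$ reaches zero first;
- $\mathcal C$: $D>0$ and $D'<0$ for all $x>0$.

In $\mathcal A$ the zero of $D'$ is simple, since a double zero would force $D\equiv1$ by (6). In $\mathcal B$ the zero of $D$ is simple by (5). Hence $\mathcal A$ and $\mathcal B$ are relatively open.

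On $\mathcal C$, $D$ has a limit $D_\infty$, and $aD'/x\to cD_\infty(1-D_\infty)$, which must vanish. If $D_\infty=1$, then $w\to0$, while (6) gives $wD'\le-k$ for large $x$. This is impossible, so $D\to0$ and Lemma 1 applies. We need a point of $\mathcal C$ with $\hat\chi(0)=1$.

*(i) Large $D_0$ lies in $\mathcal B$, uniformly in $\eta$.* Put $\phi=\sqrt{D_0}\,\Phi(y)$ with $y=\sqrt{D_0}\,x$. As $D_0\to\infty$, eq. (5) tends to $a\Phi_{yy}=-c\Phi\Phi_y$, whose solution is a hyperbolic tangent. So on $0<x\le D_0^{-1/2}$ we have $D\ge kD_0$, $P<0$ and $D'<0$.

Afterwards, as long as $D>0$ and $x\le1$, we have $\phi\ge k\sqrt{D_0}$ and

$$aD'\le-k\sqrt{D_0}\,(cD/2+b).$$

Thus $D$ vanishes within a distance $O(D_0^{-1/2}\log D_0)$. Fix $D_+$ such that all $D_0\ge D_+$ lie in $\mathcal B$.

*(ii) $D_0$ near $1$ lies in $\mathcal A$, uniformly for $\eta\le\eta_2<1/2$.* As $D_0\to1$, the function $-D'/(D_0-1)$ tends to the solution of

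$$ag''=bxg'+(b-c)g,\qquad g(0)=0,\quad g'(0)=c/a.$$

With $w_0=e^{-bx^2/2a}$, it satisfies $a[w_0(xg'-g)]'=(2b-c)xw_0g$. Here $2b-c=2\eta-1<0$. If $g$ stayed positive, we would have $(g/x)'\le-k/(x^2w_0)$ for large $x$, a contradiction. So $g$ has a simple positive zero, which persists for $D_0$ near $1$.

*(iii) $\mathcal C$ has no point with $\eta=1/2$.* On $\mathcal C$ let $g=-D'>0$. Equation (5) and its derivatives give

$$\mathcal L\phi=b\phi,\qquad \mathcal Lg=(3cD-b-2c)g.$$

The symmetry of $\mathcal L$ for the weight $w$, followed by (6), yields

$$(c-2b)\int_0^\infty w\phi g=3c\int_0^\infty w\phi D'(D-1)=\frac{3a}2\int_0^\infty(wD')^2\Big(\frac{\phi}{wD}\Big)'.$$

Boundary terms vanish by Lemma 1. The last integral is positive because $\phi$ increases and $wD$ decreases. Hence $\eta<1/2$.

*(iv) Behaviour of $\hat\chi(0)$.* A convergent sequence in $\mathcal C$ has its limit in $\mathcal C$ or at $D_0=1$. In both cases $P(x_1)>0$ for some $x_1$ in the limit, so Lemma 1 bounds $q$ uniformly along the sequence. If the limiting $\eta$ is positive, the functions $\hat\chi$ are uniformly bounded, and by uniqueness they converge to the limiting $\hat\chi$.

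Therefore $\hat\chi(0)$ is continuous on $\mathcal C\cap\{\eta>0\}$. By (iii), it tends to $0$ as $\eta\to1/2$. Choose $\eta_2$ such that $\hat\chi(0)<1$ on $\mathcal C\cap\{\eta=\eta_2\}$. By (ii), choose $D_->1$ such that $1<D_0\le D_-$ lies in $\mathcal A$ for $\eta\le\eta_2$.

Suppose $\hat\chi(0)\le1$ along a sequence in $\mathcal C$ with $\eta\to0$. A limit would be an even function $\chi\ge0$ with $a(D^4w\chi')'=-D^4wq^2$ and $q\not\equiv0$. Then $\chi'\to-\infty$, which is absurd. So $\hat\chi(0)>1$ on $\mathcal C\cap\{\eta=\eta_1\}$ for some small $\eta_1>0$.

*(v) Conclusion.* On the rectangle $Q=[\eta_1,\eta_2]\times[D_-,D_+]$ let

$$f_1=\operatorname{dist}(\cdot,Q\setminus\mathcal A)-\operatorname{dist}(\cdot,Q\setminus\mathcal B).$$

This function is positive on the bottom edge, negative on the top edge, and zero exactly on $\mathcal C$. By Tietze's theorem, $\hat\chi(0)-1$ extends from $\mathcal C\cap Q$ to a continuous $f_2$ that is positive on the left edge and negative on the right edge. The Poincaré–Miranda theorem gives a common zero of $f_1$ and $f_2$. ∎

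From now on, $\theta_*$ denotes any fixed point.

## III. Expansion in powers of the field

Write the local solution as $\mu=\sum\mu_n(\theta)\rho^n$ and $\chi=\sum\chi_n(\theta)\rho^n$. The coefficients of order $n$ correspond to vertices with $2n+2$ legs. The order $\rho^n$ of eqs. (1) and (2) determines $\mu_{n+1}$ and $\chi_{n+1}$ from the lower coefficients.

Reference [4] considers two truncations. Strategy I keeps eq. (1) complete, so its fixed points at order $n$ satisfy $\chi_{n+1}(\theta)=0$. Strategy II, the usual vertex truncation, expands both equations and requires

$$\mu_{n+1}(\theta)=\chi_{n+1}(\theta)=0.$$

### A. Singularities

Square-root singularities are known to be compatible with the LPA equation [9]. We need to show that they actually occur and that no other kind does. As in [14], the proof uses an auxiliary function that stays bounded.

**Lemma 2.** *At $\theta_*$ the series for $\mu$ has a finite radius of convergence $R$, with finitely many singularities $\rho_1,\dots,\rho_m$ on $|\rho|=R$. Each corresponds to a simple zero $x_j$ of $D(x)$.*

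*For complex $\theta$ near $\theta_*$, the $\rho_j(\theta)$ are holomorphic. The functions $\mu$ and $\chi$ extend to a fixed disc of radius $R'>R$, slit radially outwards from these points. Near $\rho_j$, $x-x_j$ is holomorphic in $\theta$ and $\delta_j^{1/2}$, where $\delta_j=1-\rho/\rho_j$.*

*Proof.* Take the largest disc around $\phi=0$ in which $x$ and $D$ are holomorphic with $D\ne0$. By (5),

$$W=aD+b\phi x\qquad\text{satisfies}\qquad W_\phi=3x-c\phi.$$

Along a ray, with $r=|\phi|$, set $N=\max\{|x|,(|W|+a)/(br)\}$. Where the first entry is the larger, $|D|>1$ and hence $|x_\phi|<1$. The growth of the second entry is controlled by $W_\phi$. Thus, almost everywhere,

$$\frac{dN}{dr}\le\frac{3N}{br}+1+\frac cb .$$

So $x$, $W$ and $D$ are bounded by a power of $1+r$, uniformly in the direction.

If the disc were the whole plane, $x$ would be a polynomial whose derivative $1/D$ has no zero. Then $\mu$ would be constant, contradicting $D\to0$. The disc is therefore finite.

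Along a radius ending at $\phi_c$, both $W_\phi$ and

$$(D^2)_\phi=\frac2a(PD-b\phi)\tag{9}$$

are bounded. Hence $W$, $D$ and $x=(W-aD)/(b\phi)$ have limits. If the limit of $D$ is nonzero, $\phi_c$ is a regular point.

Otherwise the curve tends to a point $(x_c,\phi_c,0)$. This is a regular point of the polynomial system (5), so the curve lies on the holomorphic solution through it:

$$\phi-\phi_c=-\frac{b\phi_c}{2a}(x-x_c)^2+\cdots.$$

Inversion gives an isolated square-root branch point. There are therefore finitely many singular points on the circle, and by maximality at least one.

The simple zero $x_j$ and the local inversion depend holomorphically on $\theta$. Outside small neighbourhoods of the $\rho_j$, the closed disc is a compact set of regular points, so the solution extends slightly beyond it for all nearby $\theta$. Finally, $\chi$ solves a linear equation that is regular wherever $D$ is holomorphic and nonzero. ∎

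Equation (9) gives

$$\mu=A_j\delta_j^{-1/2}+O(1),\qquad A_j^2=\frac{a}{2b\rho_j}\neq0.$$

With $t=x-x_j$ one has $q=-1/t+O(1)$. So eq. (8) has a regular singular point with exponents $0$ and $-3$, and its source forces a term $-(\log t)/3a$. By the Frobenius method,

$$\chi=B_j(\theta)\left[\delta_j^{-3/2}+O(\delta_j^{-1})\right]-\frac{\log\delta_j}{6a}+\text{const}+O(\delta_j^{1/2}\log\delta_j),$$

with $B_j$ holomorphic in $\theta$.

We now apply Cauchy's formula on the slit disc [15]. The contributions to the $n$th coefficient are:

- $\rho_j^{-n}n^{s-1}(1+O(1/n))/\Gamma(s)$ from a term $\delta_j^{-s}$;
- $-\rho_j^{-n}/n$ from $\log\delta_j$;
- $O(|\rho_j|^{-n}n^{s-1})$ from a remainder $O(|\delta_j|^{-s})$.

The outer circle is exponentially smaller. Uniformly near $\theta_*$, we obtain

$$\mu_n=\sum_j\rho_j^{-n}\left[\frac{A_j}{\sqrt{\pi n}}+O(n^{-1})\right],\tag{10}$$

$$\chi_n=\sum_j\rho_j^{-n}\left[B_j\Big(2\sqrt{n/\pi}+O(1)\Big)+\frac{1+o(1)}{6an}\right].\tag{11}$$

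The singularities cannot cancel each other at all orders. The numbers $\zeta_j=R/\rho_j(\theta_*)$ are distinct and of modulus one, so their Vandermonde matrix is invertible. For all $n$ and all amplitudes $c_j$,

$$\max_{0\le i<m}\Big|\sum_jc_j\zeta_j^{\,n+i}\Big|\ge k\max_j|c_j|.\tag{12}$$

### B. The fixed point

**Theorem 2.** *There is $k>0$ with the following property. Among any $m$ consecutive, sufficiently large orders, there is an order $n$ at which every real or complex solution $\theta$ of strategy II satisfies*

$$|\theta-\theta_*|\ge k/n.$$

*For strategy I the same holds with $k/n^{3/2}$.*

*Proof.* On the complex ball $|\theta-\theta_*|\le1/n$ we have $|\rho_j(\theta)|^{-n}\le CR^{-n}$. By (10), $|\mu_n|\le Cn^{-1/2}R^{-n}$ there. The Schwarz lemma then gives

$$|\mu_n(\theta)-\mu_n(\theta_*)|\le Cn^{1/2}R^{-n}|\theta-\theta_*|.$$

By (10) and (12), $|\mu_n(\theta_*)|\ge kn^{-1/2}R^{-n}$ for one order in each block of $m$. At that order, $\mu_n$ has no zero within $k/n$ of $\theta_*$.

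If some $B_j(\theta_*)\ne0$, the same argument applies to $\chi_n$. Otherwise $B_j=O(1/n)$ on the ball, and (11) gives

$$|\chi_n(\theta)-\chi_n(\theta_*)|\le Cn^{1/2}R^{-n}|\theta-\theta_*|.$$

The logarithmic term and (12) give $|\chi_n(\theta_*)|\ge kn^{-1}R^{-n}$ once in each block. At that order, $\chi_n$ has no zero within $kn^{-3/2}$ of $\theta_*$. Shifting $n$ by one completes the proof. ∎

### C. The large-momentum operator

One might hope that the momentum-dependent sector converges once the error in $\theta$ is removed. Let us therefore insert the exact $\mu$ and $\eta$ in (3). Let $\mathcal L_n$ be the resulting operator on polynomials of degree at most $n$ in $\rho$, with higher powers discarded.

The complete operator acts on even functions in $L^2(w\,dx)$. It is unitarily equivalent to

$$-a\partial_x^2+\frac{P^2}{4a}-\frac{P'}2.\tag{13}$$

By Lemma 1, the potential is asymptotic to $(b+c)^2x^2/4a$. The spectrum is thus discrete and simple. Min–max comparison with harmonic oscillators shows that the number of eigenvalues below $\Lambda$ is asymptotic to $\Lambda/(5-\eta)$, in agreement with [16].

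**Theorem 3.** *There are a constant $C$ and a set of orders $\mathcal N$, meeting every block of $m$ consecutive orders, with the following property. For every $\Lambda\ge1$ and all sufficiently large $n\in\mathcal N$, $\mathcal L_n$ has at most $C\sqrt\Lambda$ eigenvalues in $|\lambda|\le\Lambda$.*

*Consequently, only a fraction $O(\Lambda^{-1/2})$ of the eigenvalues of $\mathcal L$ below $\Lambda$ can be limits of eigenvalues of $\mathcal L_n$ as $n\to\infty$.*

*Proof.* Let $\psi=\sum\psi_n(\lambda)\rho^n$ solve $\mathcal L\psi=\lambda\psi$ with $\psi_0=1$. The eigenvalues of $\mathcal L_n$ are the zeros of $\psi_{n+1}(\lambda)$. The equation is regular in $x$ at $x_j$, so $\psi$ is a power series in $\delta_j^{1/2}$ there.

For $\lambda\ne0$ this series contains a non-integer power. Suppose it does not. Then

$$D^2=\frac{b\phi\psi_\phi-\lambda\psi}{a\psi_{\phi\phi}}$$

is single-valued; the denominator is not identically zero because $\psi$ is even and nonconstant. Hence $D$ and $x-x_j$ are odd in $\delta_j^{1/2}$, and (9) forces $P$ to be odd too. But the even part of $P$ is $(b+c)x_j-c\phi$, which is not identically zero.

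Let $l$ be the smallest non-integer exponent whose coefficient $C_j(\lambda)$ is not identically zero for some $j$. Locally uniformly in $\lambda$,

$$F_n(\lambda)\equiv\Gamma(-l)\,n^{l+1}R^n\psi_n(\lambda)=\sum_jC_j(\lambda)\zeta_j^n+o(1).$$

Each $C_j$ is a combination of $\psi(x_j)$ and $\psi'(x_j)$, with coefficients polynomial in $\lambda$. The radius from $0$ to $\rho_j$ maps to a path of finite length in $x$, on which $P$ is bounded. Gronwall's inequality for the vector $\big(\psi,\psi'/(1+|\lambda|^{1/2})\big)$ gives

$$|C_j(\lambda)|\le Ce^{C|\lambda|^{1/2}}.$$

Choose $\lambda_0$ with some $C_j(\lambda_0)\ne0$. By (12), $|F_{n+1}(\lambda_0)|\ge k$ for large $n$ in a set $\mathcal N$ of the stated kind. For large $n$ we also have $|F_{n+1}|\le Ce^{C\sqrt\Lambda}$ on the disc $|\lambda-\lambda_0|\le2(\Lambda+|\lambda_0|)$, with $C$ independent of $\Lambda$. Jensen's formula bounds the number of zeros in the concentric disc of half the radius by $C\sqrt\Lambda$.

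The last assertion follows because distinct limits require distinct approximating eigenvalues. ∎

The proof uses only eq. (1). It therefore applies also to the LPA critical exponents computed on the exact LPA background.

## IV. A convergent closure

Setting a high vertex to zero imposes a condition at the complex points $\rho_j$, whereas the physical condition lies at large real field. We now impose the physical condition using the same vertices.

### A. Analyticity in a sector

For $0<\tau\le1/2$, following [10], the map

$$z=\frac{(1+\rho/\tau)^{1/\tau}-1}{(1+\rho/\tau)^{1/\tau}+1}$$

sends the sector $\Omega_\tau=\{|\arg(\rho+\tau)|<\pi\tau/2\}$ onto the unit disc. Define

$$G_1=\frac{c}{2b}\log(1+\rho)-\log(1+\mu),\qquad G_2=\chi.$$

**Lemma 3.** *At a fixed point, $G_1$ and $G_2$ are holomorphic and bounded in $\Omega_\tau$ for all sufficiently small $\tau$.*

*Proof.* Let $\beta=b/(b+c)$, so that $1/5<\beta<1/3$. Put $u=D/\phi$ and $\xi=u-\beta/x$. On the real axis, (7) and Lemma 1 give $xu\to\beta$. Hence $\phi=O(x^{1/2})$, and (7) then gives $\xi=O(x^{-3/2})$. From (5),

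$$a\xi'=P\xi-\frac{c\beta\phi}{x}-au^2+\frac{a\beta}{x^2}.$$

Continue the solution from a large real $X$ along the segment

$$x=X+te^{3\pi i/4},\qquad 0\le t\le X/2.$$

On it, $X/2\le|x|\le X$ and $\operatorname{Re}(xe^{3\pi i/4})=-X/\sqrt2$. As long as $|u|\le2/X$, we have $|\phi|\le CX^{1/2}$. Since $(b+c)/a=5/2$, this implies

$$\frac{d|\xi|}{dt}\le-X|\xi|+CX^{-1/2}.$$

So $|\xi|\le CX^{-3/2}$ and $|u|<1/X$, and the continuation reaches the end of the segment.

These segments and their conjugates cover $|\arg x|\le\pi/8$ for large $|x|$. In that region,

$$\log\phi=\beta\log x+\text{real const}+O(|x|^{-1/2}),\qquad \log D=-\frac cb\log\phi+O(1).\tag{14}$$

Cauchy's estimate gives $q=O(1/|x|)$ for $|\arg x|\le\pi/9$. On the parts of the segments within this smaller sector, (8) gives

$$\frac{d|\chi'|}{dt}\le-X|\chi'|+C(1+|\chi|).$$

With Lemma 1, this yields $|\chi'(t)|\le(C/X)(1+\max_{[0,t]}|\chi|)$. Since $t\le X/2$, Gronwall's inequality bounds $\chi$ uniformly.

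Finally, $d\log\phi/d\log x\to\beta$, so $\log\phi$ is injective far out in the half-strip $|\operatorname{Im}\log x|<\pi/9$. By (14), the image covers $|\arg\phi|\le\pi/50$ for large $|\phi|$. Thus $G_1$ and $G_2$ are bounded and holomorphic for $|\arg\rho|\le\pi/25$ and large $|\rho|$. They are also holomorphic near each compact interval of $\rho\ge0$. For small $\tau$, these regions cover the closure of $\Omega_\tau$. ∎

### B. The closure and its convergence

For $G=\sum g_iz^i$, let $T_n[G]$ be the lower triangular matrix $(g_{i-j})_{0\le j\le i\le n}$. Using the operator norm, define

$$E_n(\theta)=\|T_n[G_1]\|+\|T_n[G_2]\|.$$

This quantity involves only $\mu_0,\dots,\mu_n$ and $\chi_0,\dots,\chi_n$, the vertices retained at order $n$ in [4]. **The closure consists in minimizing $E_n$, instead of imposing $\mu_{n+1}=\chi_{n+1}=0$.**

We use two classical results.

- *Carathéodory–Fejér–Schur* [17]. The norm $\|T_n[G]\|$ is the minimum of $\sup_{|z|<1}|\tilde G|$ over holomorphic $\tilde G$ that agree with $G$ through order $z^n$. In particular, it increases with $n$, and it is bounded in $n$ exactly when $G$ is bounded and holomorphic in the disc.
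- *Łojasiewicz* [18]. Near a zero of a real-analytic map $F$, one has $\operatorname{dist}(\theta,F^{-1}(0))\le C|F(\theta)|^{k}$.

**Theorem 4.** *Let $\mathcal K\subset(-1,\infty)\times(0,1/2)$ be compact and contain $\theta_*$. Take $\tau$ as in Lemma 3 and any finite $M\ge\sup_nE_n(\theta_*)$. Put $\mathcal K_n=\{\theta\in\mathcal K:E_n(\theta)\le M\}$.*

*(a) The sets $\mathcal K_n$ are nested. Each contains $\theta_*$ and all minimizers of $E_n$ on $\mathcal K$. Their intersection consists of fixed points.*

*(b) For every $0<\gamma<3\tau/(1+7\tau)$ and all large $n$, every point of $\mathcal K_n$ lies within $\exp(-n^\gamma)$ of a fixed point.*

*(c) Given $\Lambda>0$, let $G_3=(1+\rho)^{-\Lambda-1}\psi(\rho;\lambda,\theta)$. For large $M$, the sets*

$$\{(\theta,\lambda)\in\mathcal K\times[0,\Lambda]:E_n+\|T_n[G_3]\|\le M\}$$

*decrease to a set of fixed points paired with eigenvalues of their operator $\mathcal L$. This set includes every eigenvalue in $[0,\Lambda]$ at $\theta_*$.*

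*Proof of (a).* Only the last assertion needs proof. If all $E_n(\theta)\le M$, then $G_1$ and $G_2$ are bounded and holomorphic in $\Omega_\tau$. The solution then exists for all real $\phi$, with $D$ positive and tending to zero and with $\chi$ bounded. So $\theta$ is a fixed point.

*Proof of (b).* We show that a solution with $\theta\in\mathcal K_n$ stays regular up to a large field, and then that this forces $\theta$ close to a fixed point.

*Step 1: regularity on a long interval.* Let $\theta\in\mathcal K_n$. Choose $\tilde G_1,\tilde G_2$ bounded by $M$ and agreeing with $G_1,G_2$ through $z^n$. After averaging with their reflections, they are real on the real axis. They define functions $\tilde D$ and $\tilde\chi$. Since $2<c/b<4$, Cauchy's estimate in the sector gives, for $\phi\ge0$,

$$\frac{k}{(1+\phi)^4}\le\tilde D\le\frac{C}{(1+\phi)^2},\quad |\tilde D_\phi|\le\frac{C}{(1+\phi)^3},\quad|\tilde\chi|\le C,\quad|\tilde\chi_\phi|\le\frac{C}{1+\phi}.\tag{15}$$

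The constants depend only on $M$ and $\tau$.

Solve eqs. (4) for the second derivatives and insert $\tilde D,\tilde\chi$. The residuals are holomorphic in $z$ and vanish to order $n$ at $z=0$. By Cauchy's estimate they are bounded by $C(1-|z|)^{-C}$.

Put $\ell=n^{\tau/(2+14\tau)}$ and let $r$ be the value of $z$ at $\phi=\ell$. Then $1-r\ge k\ell^{-2/\tau}$, so $n(1-r)\ge k\ell^{14}$. The Schwarz lemma on $|z|\le(1+r)/2$ bounds the residuals by $e^{-k\ell^{14}}$ on $0\le\phi\le\ell$, for large $n$.

Within distance $\ell^{-5}$ of $(\tilde D,\tilde D_\phi,\tilde\chi,\tilde\chi_\phi)$, the system has Lipschitz constant at most $C\ell^{12}$, the largest factor being $D^{-3}$. The exact solution has the same initial data. By Gronwall's inequality, the two differ by at most $\exp(C\ell^{13}-k\ell^{14})$.

Hence the exact solution obeys (15) on $[0,\ell]$, with adjusted constants. In particular $x\ge k\phi^3$ there, and the solution reaches

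$$X=x(\ell)\ge k\ell^3.$$

*Step 2: an analytic matching condition.* By (a) and compactness, it suffices to work near a fixed point $\theta_0\in\bigcap\mathcal K_n$. Set $V=(\phi/x,\chi/x)$ and $U=(q,\chi')$. Equations (7) and (8) become

$$(xV)'=(D,U_2),\qquad U'=\tfrac52xU+H,\qquad D=\frac{bV_1}{b+c-cV_1+aU_1/x},$$

$$H_1=-\frac caxV_1U_1+U_1^2-\frac ca(1-D),\qquad H_2=-\frac caxV_1U_2+4U_1U_2+\frac\eta axV_2-\frac{U_1^2}{a}.$$

Bounded solutions on $[X_1,\infty)$ satisfy

$$V(x)=\frac{X_1}{x}V(X_1)+\frac1x\int_{X_1}^x(D,U_2)\,dy,\qquad U(x)=-\int_x^\infty e^{-5(y^2-x^2)/4}H\,dy.\tag{16}$$

Use the norm $\max\{|V_1|,|V_2|/2,|U_1|,|U_2|\}$ and its supremum over $x$. Consider the ball of radius $\epsilon$. Up to corrections $O(\epsilon+1/X_1)$, the Lipschitz constants are:

- $\beta<1/3$ for the $V_1$ component of (16);
- $1/2$, with no correction, for the $V_2$ component;
- $2\eta/a<10/9$ for $H/x$, and hence at most $4/9$ for the $U$ components, because $\int_x^\infty ye^{-5(y^2-x^2)/4}dy=2/5$.

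For small $\epsilon$ and large $X_1$, (16) is therefore a contraction with constant $1/2$. It preserves the ball, since the image of zero has norm $O(|V(X_1)|+1/X_1)$, and $V\to0$ at $\theta_0$. Its solution $(V^s,U^s)$ is analytic in $\eta$ and $V(X_1)$, being a uniform limit of holomorphic iterates.

Take $V(X_1)$ from the solution that starts at the origin with parameters $\theta$, and define

$$F(\theta)=U(X_1;\theta)-U^s(X_1;\theta).$$

This map is real-analytic near $\theta_0$, and $F(\theta_0)=0$ by Lemma 1.

Conversely, a real zero of $F$ gives a global solution with $\chi=O(x)$. It has $D>0$, because $D'=-qD$. Moreover $V_1'=(D-V_1)/x\le-V_1/(2x)$, so $V_1$ and $D$ tend to zero. Real zeros of $F$ are thus fixed points.

*Step 3: $F$ is small on $\mathcal K_n$.* Take $X_1$ large enough, independently of $n$, and let $\theta\in\mathcal K_n$ be near $\theta_0$. Recall that $q=-D_\phi$ and $\chi'=D\chi_\phi$. Step 1 then shows that $(V,U)$ stays in the ball on $[X_1,X]$.

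Its difference from $(V^s,U^s)$ obeys the difference of eqs. (16), with the upper limit $\infty$ replaced by $X$. The equation for $U$ acquires a boundary term of size at most $2\epsilon\,e^{-5(X^2-x^2)/4}$.

Let $S$ be the supremum on $[X_1,X]$ of the norm of this difference, weighted by $e^{(X^2-x^2)/8}$. The Lipschitz constants for $V$ do not increase. For $U$, the factor $2/5$ becomes $4/9$, and $(4/9)(10/9)<1/2$. So $S\le2\epsilon+S/2$, provided $\epsilon$ and $1/X_1$ were chosen small enough. Evaluating at $X_1$,

$$|F(\theta)|\le Ce^{-(X^2-X_1^2)/8}\le Ce^{-k\ell^6}.$$

Since $\ell^6=n^{3\tau/(1+7\tau)}$, the Łojasiewicz inequality proves (b).

*Proof of (c).* At a point of the intersection, $\theta$ is a fixed point and $\psi$ is polynomially bounded. Thus $\psi\in L^2(w\,dx)$, and $\lambda$ is an eigenvalue.

Conversely, let $\lambda\le\Lambda$ be an eigenvalue at $\theta_*$, and put $s=(\Lambda+1)/(b+c)$. For large $x$, $(\mathcal L-\lambda)x^s>0$ and the potential in (13) exceeds $\lambda$. The maximum principle for (13) gives $|\psi|\le Cx^s$. Integrating $a(w\psi')'=-\lambda w\psi$ from infinity gives $|\psi'|\le Cx^{s-1}$.

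Along the segments of Lemma 3, $d|\psi'|/dt\le-X|\psi'|+C|\psi|$. As for $\chi$, it follows that $\psi=O(|x|^s)$ in the sector. By (14), this is $O(|\rho|^{(\Lambda+1)/2b})$. Since $2b>1$, $G_3$ is bounded in $\Omega_\tau$. There are finitely many eigenvalues in $[0,\Lambda]$, so one $M$ serves for all of them. ∎

## V. Summary and Conclusions

We have analyzed the vertex truncation of Ref. [4] at high orders, in $d=3$ and with a self-consistent anomalous dimension. The complete equations have a fixed point. The error of the truncated pair $(\sigma,\eta)$ is at least $k/n$ on a set of orders with bounded gaps, or $k/n^{3/2}$ if the potential is kept complete. The constant $k$ may be small, so this is compatible with the good accuracy seen in [4] at the first few orders.

The large-momentum operator shows a stronger failure. It has of order $\Lambda$ eigenvalues below $\Lambda$, and its truncations can converge to at most $O(\sqrt\Lambda)$ of them.

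The zero-field vertices nevertheless contain the required information. Minimizing a Toeplitz norm built from them approximates a fixed point, including $\eta$, with error at most $\exp(-n^\gamma)$. No spurious fixed points or eigenvalues survive in the limit.

Some questions remain open. Theorem 2 concerns the pair $(\sigma,\eta)$ and does not exclude slow convergence, while Theorem 3 assumes the exact background. We have not proved that the fixed point is unique, nor computed the admissible $\tau$ or the constants, so the efficiency of the closure at low orders is untested. Finally, the results concern the scaling regime of the approximate equations of [4]. Extending the closure to the crossover region of $\Sigma(p)$ requires control of the whole flow.
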